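\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exponentially small splitting at arbitrary phase differences\\
in weakly coupled $2N$-dimensional symplectic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the exponentially small oscillation in the splitting of the $N$-dimensional stable and unstable manifolds of $N$ double-well mappings, joined by any weak polynomial coupling of degree at most six. The formula is uniform in the phase differences and needs no symmetry between the components. Its Stokes constants are finite integrals, which are positive when the sextic coefficients are nonnegative. We deduce all $N$ splitting angles, and find a sequence of homoclinic tangencies in the 4-dimensional model of Hirata, Nozaki and Konishi.
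\end{abstract}

A transversal intersection of stable and unstable manifolds is the basic source of chaos near a hyperbolic fixed point. When an analytic mapping is close to the identity, however, one angle of the intersection is exponentially small \cite{FS90,FS96}. No finite order of perturbation theory can then decide whether this angle vanishes.

For mappings of the plane, asymptotic formulae were first derived by matching in complex time \cite{LST,HM,NH}. Proofs followed for the standard map \cite{G99}, the H\'enon map \cite{GS01,GB}, perturbed McMillan maps \cite{MSS} and, recently, generalized standard maps \cite{BM,BGM}. Such a formula contains a Stokes constant, and showing that it is nonzero is a separate problem.

Less is known in higher dimensions. Gelfreich and Sharomov \cite{GSh} studied coupled standard maps, and Hirata and Konishi \cite{HK} coupled double-well maps, along particular 1-dimensional sub-manifolds. Hirata, Nozaki and Konishi \cite{HNK} derived the oscillating terms of the 2-dimensional manifolds near the invariant plane $q_1=q_2$, $p_1=p_2$. Their derivation is formal and of first order in the phase difference, and their Stokes constants are numerical. They later computed the angles for a symmetric ring of $N$ mappings \cite{HNK2}. In these works the exponentially small angle comes from a planar mapping. We know of no proved asymptotic formula for it in such coupled mappings when the orbit lies in no invariant plane.

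In this letter we prove such a formula for every $N$ and every polynomial coupling of degree at most six. Theorem 1 gives the oscillating term uniformly in all the phase differences. Theorem 2 counts the homoclinic orbits and gives their $N$ angles. Theorem 3 applies this to the model of Ref.~\cite{HNK}, including orbits far from the invariant plane. For $N=1$, or inside an invariant plane, formulae of this type belong to the planar theory, and we claim no priority for their form.

Several of our tools are borrowed. We reduce the action as in Ref.~\cite{AB} to obtain a splitting potential (cf.\ Ref.~\cite{DR}), and relate it to the manifolds by a variant of Lin's method \cite{Lin}. Band-limited functions were used for exponentially small upper bounds in the discrete nonlinear Schr\"odinger equation \cite{JW,BF}, and removing the aliasing terms to restore translation invariance is the idea of Bernier and Faou \cite{BF}. The two-scale ansatz in wavenumber space comes from the formal theory of Akylas and Yang \cite{AY,HAY}. Positivity has been used for planar Stokes constants in Refs.~\cite{Suris,GS01}. The new point is that, once the solution without aliasing is known with its sharp exponential weight, first order perturbation theory in the aliasing gives the true leading term.

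\bigskip

The mappings under study are $F:(q,p)\mapsto(q',p')$ on $\R^{2N}$, with
\begin{equation}\label{map}
p'=p+\e\{q-\nabla U(q)\},\qquad q'=q+\e p',\qquad
U(q)=\frac12\sum_{j=1}^Nq_j^4+\e^2J(q).
\end{equation}
Here $J$ is any real polynomial whose monomials have degrees between 2 and 6, and $J_6$ will denote its part of degree 6. The model of Ref.~\cite{HNK} is\footnote{The term $2p_j^3$ in Eq.~(1) of that paper should read $2q_j^3$, as its Eq.~(2) shows.}
\begin{equation}\label{model}
N=2,\qquad J=\frac a2q_1^2q_2^2+\frac b3q_1^3q_2^3 .
\end{equation}
We fix $0<\nu<1$, put $\gamma=2-\nu$, and take $\e>0$ small. The constants in $C$ and $O(\cdot)$ never depend on $\e$ or on the phases $t$ introduced below. We write $\one=(1,\dots,1)$ and $\br k=1+|k|$. Vectors carry the maximum norm, except when angles are measured.

The origin is hyperbolic, with $N$-dimensional stable and unstable manifolds. With $p(x)=\{q(x)-q(x-\e)\}/\e$, the orbits of $F$ are the solutions on the lattice $x\in\e\Z$ of
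\begin{equation}\label{diff}
\Lambda q=\nabla U(q),\qquad
\Lambda q(x)=q(x)-\frac{q(x+\e)-2q(x)+q(x-\e)}{\e^2}.
\end{equation}
For a scalar function $f$ and vectors $t,\mu$, let $f^t$ and $\mu f^t$ have the components $f(x+t_j)$ and $\mu_jf(x+t_j)$. In the limit $\e\to0$ there are homoclinic solutions $s^t$, where $s=\sech x$.\footnote{The branches with other signs are covered by changing $q_j$ into $-q_j$ in $J$.} The operator $L=1-\partial_x^2-6s^2$ annihilates the odd function $\dot s$ and the unbounded even function
\[
g=\tfrac32(s+x\dot s)-\tfrac12\cosh x,\qquad g(0)=1,\qquad \dot s\dot g-\ddot sg=1 .
\]

We represent sequences by band-limited functions. Write $f(x)=\int\hat f(k)e^{ikx}dk$, so that products become convolutions and $\hat s=\frac12\sech(\pi k/2)$. Let $\br{f,v}=\int f\cdot v\,dx$, without complex conjugation. Put $K=\pi/\e$. Let $\cH$ be the space of $L^2$ functions with spectrum in $[-K,K]$, and $\Pi$ the orthogonal projection onto it. By the sampling theorem, restriction to $\e\Z$ identifies $\cH$ with the square summable sequences. The element $\cS f\in\cH$ which agrees with $f\in H^2$ on $\e\Z$ satisfies
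\begin{equation}\label{sample}
\widehat{\cS f}(k)=\sum_{m\in\Z}\hat f(k+2mK)\quad(|k|\le K),\qquad
\br{\cS f,v}=\e\sum_nf(n\e)\cdot v(n\e)\quad(v\in\cH).
\end{equation}
The symbol of $\Lambda$ is $1+\e^{-2}\omega(\e k)$, where $\omega(\xi)=4\sin^2(\xi/2)$. For $|\xi|\le\pi$ one has $\omega\ge4\xi^2/\pi^2$ and $0\le\xi^2-\omega\le\xi^4/12$. Hence $\|\Lambda v\|_{L^2}$ and $\|v\|_{H^2}$ are uniformly equivalent on $\cH$. Comparing symbols, and applying the Cauchy--Schwarz inequality to the terms $m\ne0$ of (\ref{sample}), we also get
\begin{equation}\label{cons}
\|\Lambda^{-1}\Pi-(1-\partial_x^2)^{-1}\|_{L^2\to L^2}\le C\e^2,\qquad
\|f-\Pi f\|_{L^2}+\|f-\cS f\|_{L^2}\le C\e^2\|f\|_{H^2}.
\end{equation}

\bigskip

Our first task is {\it the outer problem}, for which regular perturbation theory suffices. Fix a real odd Schwartz function $\chi$ with spectrum in $[-1,1]$ and $\br{\chi,\dot s}=1$. Let $\ell_t(q)$ be the vector with components $\br{q_j,\chi^t_j}$, and note that $\ell_t(s^t)=0$. Let $\phi$ be a real Schwartz function with $\br{\phi,\dot s}=1$, and let $P$ be either $\cS$ or $\Pi$. We seek $q\in\cH$ and a vector $\mu$ such that
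\begin{equation}\label{outer}
\Lambda q-P\nabla U(q)=\cS(\mu\phi^t),\qquad \ell_t(q)=0 .
\end{equation}

Consider the linear operator
\[
T(v,\mu)=\bigl(\Lambda v-\Pi\{6(s^t)^2v+\mu\phi^t\},\ \ell_t(v)\bigr)
\]
on $\cH\times\C^N$, where products are componentwise. We use the $H^2$ norm in its domain and the $L^2$ norm in its range, and claim that $T^{-1}$ is bounded uniformly in $\e$ and in real $t$. Since the components decouple and can be translated separately, it is enough to take $N=1$ and $t=0$. On $L^2\times\C$ the operator
\[
(v,\mu)\mapsto\bigl(v-(1-\partial_x^2)^{-1}(6s^2v+\mu\phi),\ \br{v,\chi}\bigr)
\]
is the identity plus a compact operator. An element of its kernel has $Lv=\mu\phi$. Pairing with $\dot s$ gives $\mu=0$, so $v$ is a multiple of $\dot s$, and $\br{v,\chi}=0$ gives $v=0$. The operator is therefore invertible. By (\ref{cons}) it stays uniformly invertible when $(1-\partial_x^2)^{-1}$ is replaced by $\Lambda^{-1}\Pi$. For $f\in\cH$ the preimage of $(\Lambda^{-1}f,\ell)$ then lies in $\cH\times\C$ and solves $T(v,\mu)=(f,\ell)$. This equation bounds $\Lambda v$ in $L^2$, which proves the claim.

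In the ball $\|q-s^t\|_{H^2}\le\delta$ the linearization of (\ref{outer}) differs from $T$ by $O(\delta+\e^2)$. The pair $(\Pi s^t,0)$ solves (\ref{outer}) up to an error which is $O(\e^2)$ together with its $t$-derivatives. Thus for a small fixed $\delta$ the contraction principle gives exactly one solution in this ball. It is real, smooth in $t$, and satisfies
\begin{equation}\label{close}
\|q-s^t\|_{H^2}+\|\partial_t(q-s^t)\|_{H^2}+|\mu|=O(\e^2).
\end{equation}
It is also {\it stable}: a pair in the ball which solves (\ref{outer}) up to an error of norm $\eta$ lies within $C\eta$ of it. When $\phi=\chi$, the construction and the estimates extend holomorphically to a fixed strip around real $t$, because $T$ changes only by $O(|\im t|)$.

From now on $q(x;t)$ and $\mu(t)$ denote the solution for $(P,\phi)=(\cS,\chi)$, and $Q(x;t)$ the solution for $(\Pi,\chi)$. Note that $\cS\chi^t=\chi^t$. In these two cases the left-hand side of (\ref{outer}) is the gradient on $\cH$ of
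\[
\cA(q)=\tfrac12\br{q,\Lambda q}-\e\sum_nU(q(n\e)),\qquad
\cA_0(q)=\tfrac12\br{q,\Lambda q}-\int U(q)\,dx,
\]
respectively. We call $W(t)=\cA(q(\cdot;t))$ {\it the splitting potential}, and put $W_0(t)=\cA_0(Q(\cdot;t))$. By uniqueness, $W(t+\e\one)=W(t)$, while $W_0(t+\sigma\one)=W_0(t)$ for every real $\sigma$. Both $Q-\Pi s^t$ and the gradient of $\cA_0$ at $\Pi s^t$ are $O(\e^2)$. Hence $W_0=\cA_0(\Pi s^t)+O(\e^4)$, that is,
\begin{equation}\label{W0}
W_0(t)={\rm const}-\e^2M(t)+O(\e^4),\qquad M(t)=\int J(s^t)\,dx .
\end{equation}
The function $M$ is the Melnikov potential. By Cauchy's estimates (\ref{W0}) may be differentiated in $t$. Differentiating the constraint $\ell_t(q)=0$, we further find
\begin{equation}\label{grad}
\partial_jW=\br{\mu\chi^t,\partial_{t_j}q}=-\mu_j\br{\dot\chi^t_j,q_j}=\mu_j\{1+O(\e^2)\}.
\end{equation}
Thus every real critical point of $W$ gives a homoclinic orbit.

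For the converse, call a homoclinic orbit $q$ {\it primary} if $|q-s^{t'}|\le\delta_1$ on $\e\Z$ for some real $t'$, where $\delta_1\ll\delta$ is fixed. The orbit is square summable, so we regard it as an element of $\cH$. For $v=q-\cS s^{t'}$, equation (\ref{diff}) gives $\|\Lambda v\|_{L^2}\le C(\delta_1+\e^2)(1+\|v\|_{L^2})$, whence $\|v\|_{H^2}=O(\delta_1+\e^2)$. The function $t_j\mapsto\br{q_j,\chi_j^t}$ is then small at $t_j'$ and has slope close to $-1$ nearby. So exactly one $t$ near $t'$ has $\ell_t(q)=0$, and uniqueness gives $q=q(\cdot;t)$ and $\mu(t)=0$. Primary orbits therefore correspond one-to-one to the critical points of $W$ modulo $\e\one$.

The potential also measures the gap between the manifolds. Fix $R$ and let $t$ be real with $|t|<R$; in statements about the manifolds the constants may depend on $R$. Choose a smooth $\phi^+$ supported in $[-R-2,-R-1]$ with $\br{\phi^+,\dot s}=1$, and put $\phi^-(x)=-\phi^+(-x)$. Let $q^\pm$ solve (\ref{outer}) for $(P,\phi)=(\cS,\phi^\pm)$. Then $q^\pm$ decays and satisfies (\ref{diff}) at the lattice points with $\pm x\ge-1$. Hence
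\[
\Gamma^\pm(t)=\Bigl(q^\pm(0;t),\ \frac{q^\pm(0;t)-q^\pm(-\e;t)}{\e}\Bigr)
\]
lies on the stable ($+$) or unstable ($-$) manifold, and $F(\Gamma^\pm(t))=\Gamma^\pm(t+\e\one)$. By (\ref{close}), the $j$-th pair of coordinates is $\Gamma_j^\pm=(s(t_j),\dot s(t_j))+O(\e)$ in the $C^1$ norm. So $\Gamma^\pm$ parametrize open pieces of the two manifolds.

Since $\br{\phi^\pm-\chi,\dot s}=0$, there are unique $\psi^\pm\in H^4$ with $L\psi^\pm=\phi^\pm-\chi$ and $\br{\psi^\pm,\chi}=0$. By (\ref{cons}) and (\ref{close}), the pair $(q+\Pi\{\mu(\psi^\pm)^t\},\mu)$ solves the problem for $q^\pm$ up to $O(\e^2|\mu|)$. Stability gives $q^\pm=q+\mu(\psi^\pm)^t+O(\e^2|\mu|)$ in $H^2$.

The function $\psi=\psi^--\psi^+$ is even, because its odd part is annihilated by $L$ and is orthogonal to $\chi$. It is therefore a multiple of $g$ on $[-R-1,R+1]$. Moreover $-1=\int_{-\infty}^0\dot s\,L\psi\,dx=-\psi(0)$, so $\psi=g$ there. With (\ref{grad}) we obtain
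\begin{equation}\label{gap}
\Gamma_j^-(t)-\Gamma_j^+(t)=\bigl(g(t_j),\dot g(t_j)\bigr)\,\partial_jW(t)+O(\e|\nabla W(t)|).
\end{equation}
The error is proportional to $\nabla W$, so (\ref{gap}) remains useful where $\nabla W$ is exponentially small.

\bigskip

We turn to wavenumbers of order $1/\e$, which carry the information on the poles of $s$. In what follows $*$ is the half-line convolution, $(f_1*f_2)(\xi)=\int_0^\xi f_1(\eta)f_2(\xi-\eta)d\eta$. Put
\[
V(q)=\tfrac12\sum_jq_j^4+J_6(q).
\]
Let $V[X]$, $\nabla V[X]$ and so on denote the corresponding polynomials in $X$ with every product replaced by $*$. In the Borel plane {\it the inner equation} reads
\begin{equation}\label{inner}
\omega(\xi)X(\xi)=\nabla V[X](\xi),\qquad0\le\xi\le\pi .
\end{equation}
Let $I\subset\{1,\dots,N\}$ and $\tau\in\C^N$ with $|\im\tau|\le1$. Put $E_j=e^{i\tau_j\xi}$ for $j\in I$ and $E_j=0$ otherwise. We show that there is exactly one continuous solution $X=E+Y$ with $Y=O(\xi^2)$, and that $|Y|\le C\xi^2$ uniformly in $\tau$.

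Since $E_j^{*2}=\xi E_j$ and $2E_j^{*3}=\xi^2E_j$, equation (\ref{inner}) is
\begin{equation}\label{Y}
\omega Y_j=6E_j^{*2}*Y_j+(\xi^2-\omega)E_j+6E_j*Y_j^{*2}+2Y_j^{*3}+\partial_jJ_6[E+Y].
\end{equation}
Divide by $\omega$ and use the norm $\sup\xi^{-2}|Y|$ on $(0,\xi_0]$. The first term has operator norm at most $\frac12+O(\xi_0)$, because $6\xi*\xi^2=\xi^4/2$. The other terms are bounded at $Y=0$ and have Lipschitz constant $O(\xi_0^2)$ on any fixed ball. So we have a contraction for a small $\xi_0$ independent of $\tau$.

Suppose $Y$ is known on $[0,\xi_1]$. For $\xi\le\min(2\xi_1,\pi)$, at most one argument in each convolution exceeds $\xi_1$. On the new interval (\ref{Y}) is thus a linear Volterra equation of the second kind with bounded kernel, and its Neumann series converges. Finitely many steps reach $\pi$, which proves the assertion. The construction is holomorphic in $\tau$ and entire in the coefficients of $J_6$.

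We write $X(\xi;\tau)$ for the solution with $I=\{1,\dots,N\}$, and $X^I(\xi)$ for the solution with general $I$ and $\tau=0$. {\it We extend both by zero to $\xi>\pi$}, and define {\it the Stokes function} and the real {\it Stokes constants} by
\begin{equation}\label{Theta}
\Theta(\tau)=V[X(\cdot;\tau)](2\pi),\qquad \Theta_I=V[X^I](2\pi).
\end{equation}
These are integrals of bounded functions over bounded polytopes.\footnote{As a check outside our polynomial class, the integrable McMillan map has $V=q^2-\log(1+q^2)$ and $X=1$ on $[0,\pi]$. Then (\ref{Theta}) sums to $\pi^{-1}(\cos2\pi-1)+2\sin\pi=0$, as it should.} The function $\Theta$ is bounded for $|\im\tau|\le1$, so its derivatives are bounded on $\R^N$. Multiplication by $e^{i\sigma\xi}$ commutes with convolution. Hence, for real $\tau$ and $\sigma$,
\begin{equation}\label{cov}
\Theta(\tau+\sigma\one)=e^{2\pi i\sigma}\Theta(\tau),\qquad\Theta(-\tau)=\overline{\Theta(\tau)} .
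\end{equation}

If $\tau=0$ and the coefficients of $J_6$ are nonnegative, all the iterations for (\ref{Y}) preserve $Y_j\ge0$, since $\xi^2\ge\omega$. The $m$-fold convolution of the indicator function of $[0,\pi]$ equals $\pi^{m-1}(2^{m-1}-m)/(m-1)!$ at $2\pi$. With $\one_I$ the indicator vector of $I$, it follows that
\begin{equation}\label{pos}
\Theta_I\ \ge\ \frac{\pi^3}3|I|+\frac{13\pi^5}{60}J_6(\one_I)
\qquad\mbox{if $J_6$ has nonnegative coefficients.}
\end{equation}

The following inequality will be used twice. For each $c$ there are $\lambda>c$ and $\kappa<1$ such that
\begin{equation}\label{volt}
\int_0^\xi6\eta\,e^{(c-\lambda)\eta}(\xi-\eta)^\gamma d\eta\le\kappa\,\omega(\xi)\,\xi^\gamma,\qquad0\le\xi\le\pi .
\end{equation}
Indeed, the integral is at most $6\xi^{\gamma+2}/\{(\gamma+1)(\gamma+2)\}$, which settles small $\xi$ because $\gamma>1$. It is also at most $6\xi^\gamma/(\lambda-c)^2$, which settles the remaining $\xi$ when $\lambda$ is large.

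Let us evaluate $\Theta$ for well separated phases. Group the indices of a real $\tau$ into classes $I$ on which $\tau_j$ has a common value $\tau_I$, and suppose that different values are at least $G\ge1$ apart. Then
\begin{equation}\label{cluster}
\Theta(\tau)=\sum_I\Theta_Ie^{2\pi i\tau_I}+O(G^{-\nu}).
\end{equation}
For the proof we need that $X^I$ is smooth on $[0,\pi]$. The construction above still works with $\zeta^{-2}\omega(\zeta\xi)$ and $\zeta^2J_6$ in place of $\omega$ and $J_6$, holomorphically in $|\zeta|<2$. For $0<\zeta\le1$ the value of the solution at $\pi$ is $X^I(\zeta\pi)$, by scaling. So on $[0,\pi]$ the function $X^I$ is the restriction of a function holomorphic in $|\xi|<2\pi$.

Now put $\tilde X=\sum_Ie^{i\tau_I\xi}X^I$. Its error in (\ref{inner}) consists of convolutions whose factors come from at least two classes. Each has five factors, or else has three, one of which is an $X_j^I=O(\xi^2)$ with $j\notin I$. So each is $O(\xi^4)$. Integrating by parts in the convolution of two factors from different classes, one of them the small factor in the cubic case, shows that each is also $O(\xi^3/G)$. The error is therefore $O(G^{-\nu}\xi^{\gamma+2})$, and
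\[
\omega\,(X-\tilde X)=B_0*(X-\tilde X)+O(G^{-\nu}\xi^{\gamma+2}).
\]
Here $B_0$ is the mean of the Hessian $V''[\,\cdot\,]$ over the segment from $\tilde X$ to $X$. Both ends are bounded by $1+C\xi$, so $|B_0(\xi)|\le6\xi e^{c\xi}$ for some $c$. By (\ref{volt}), the finite number $A=\sup e^{-\lambda\xi}\xi^{-\gamma}|X-\tilde X|$ satisfies $A\le\kappa A+CG^{-\nu}$. Thus $X-\tilde X=O(G^{-\nu})$. The same integration by parts makes the mixed terms of $V[\tilde X](2\pi)$ of size $O(1/G)$, and (\ref{cluster}) follows.

\bigskip

We next {\it match} $Q$ with the inner solution. Let $|\im t|\le\e$ and $\tau=t/\e$. For a function $f$ put
\[
f^\sharp=\hat f/\hat s,\qquad\|f\|_\alpha=\sup_k\br k^{-\alpha}|f^\sharp(k)| .
\]
We write the estimates for $k\ge0$. Those for $k\le0$ follow from the reflection $(x,t)\to(-x,-t)$.

The basic tool is a product rule. If $m\ge2$, $\alpha_i\ge0$ and $\alpha=\sum\alpha_i$, then
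\begin{equation}\label{prod}
\Bigl|e^{\pi k/2}\,\widehat{f_1\cdots f_m}(k)-(f_1^\sharp*\cdots*f_m^\sharp)(k)\Bigr|
\le C\br k^{\alpha+m-2}\prod_i\|f_i\|_{\alpha_i}.
\end{equation}
To see this, note that $e^{\pi k/2}\hat s(k)=(1+e^{-\pi k})^{-1}$. The difference on the left is thus the integral over $k_1+\cdots+k_m=k$ of
\[
\prod_if_i^\sharp(k_i)\,\Bigl\{\prod_i(1+e^{-\pi k_i})^{-1}-\prod_i1_{k_i\ge0}\Bigr\}.
\]
With $k_*=\min k_i$, the braces have modulus at most $me^{-\pi|k_*|}$, whatever the sign of $k_*$. All $|k_i|$ are at most $k+m|k_*|$, and $m-2$ variables remain free once $k_*$ is fixed. Integration gives (\ref{prod}). In particular
\begin{equation}\label{alg}
\|f_1\cdots f_m\|_{\alpha+m-1}\le C\prod_i\|f_i\|_{\alpha_i}.
\end{equation}

Define $Z\in\cH$ by $Z^\sharp(k)=X(\e|k|;\tau\,{\rm sgn}\,k)$. Then $Z=z+y$, where $z=\Pi s^t$ and
\[
\|z\|_0+\|y\|_0\le C,\qquad\|y\|_2\le C\e^2 .
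\]
So $\|Z-s^t\|_{H^2}$ and $\ell_t(Z)$ are $O(\e^2)$. We estimate the residual $r=\Lambda Z-\Pi\nabla U(Z)$ for $0\le k\le K$, writing $\xi=\e k$.

We have $(1+k^2)\hat s=2\widehat{s^3}$, and the transform of $s^3-(\Pi s)^3$ is bounded by $Ce^{-\pi K/2}$. Also $e^{-\pi(K-k)/2}\le C\e^2\br k^2$, because $K\le\br k\br{K-k}$. Translation by $t_j$ multiplies each transform by the bounded factor $E_j(\xi)$. Consequently
\[
e^{\pi k/2}\bigl(\widehat{\Lambda Z_j}-2\widehat{z_j^3}\bigr)
=\e^{-2}\{(\omega-\xi^2)E_j+\omega Y_j\}+O(\e^2\br k^2).
\]
To the other cubic terms we apply (\ref{prod}), with one factor $y$ in the norm $\|\cdot\|_2$ and the other factors in $\|\cdot\|_0$. To $\e^2\partial_jJ_6(Z)$ we apply it with all $\alpha_i=0$. The lower degree terms of $J$ are bounded by (\ref{alg}). This gives
\[
e^{\pi k/2}\bigl(\widehat{\partial_jU(Z)}-2\widehat{z_j^3}\bigr)
=\e^{-2}\bigl\{6E_j^{*2}*Y_j+6E_j*Y_j^{*2}+2Y_j^{*3}+\partial_jJ_6[X]\bigr\}+O(\e^2\br k^3).
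\]
The two main terms are equal by (\ref{Y}). Hence
\begin{equation}\label{res}
\|r\|_{\gamma+2}\le\|r\|_3\le C\e^2 .
\end{equation}

To correct $Z$ we need a weighted bound for the linearized problem
\begin{equation}\label{lin}
\Lambda v-\Pi\{U''(Z)v\}-\mu\chi^t=f,\qquad\ell_t(v)=\ell ,
\end{equation}
where $f\in\cH$. We claim that
\begin{equation}\label{linest}
\|v\|_\gamma\le C(\|f\|_{\gamma+2}+|\ell|).
\end{equation}
Normalize $\|f\|_{\gamma+2}+|\ell|=1$. The outer theory gives a unique solution, with $\|v\|_{L^2}+|\mu|\le C$. Write $U''(Z)=\e^2J''(0)+B$. For $|k|\le K$,
\begin{equation}\label{point}
\bigl\{\tfrac12+\e^{-2}\omega(\e k)\bigr\}|\hat v(k)|\le|\widehat{Bv}(k)|+C\br k^{\gamma+2}e^{-\pi|k|/2}.
\end{equation}
Since $B$ is bounded in $L^2$, the Cauchy--Schwarz inequality yields $|\hat v|\le C$. By (\ref{prod}) and (\ref{alg}), $e^{\pi l/2}\hat B(l)=\e^{-1}V''[X](\e l)+O(1)$ for $0\le l\le2K$. Thus for some $c$
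\[
|\hat B(l)|\le(6|l|e^{c\e|l|}+C)\,e^{-\pi|l|/2},\qquad|l|\le2K .
\]

Take $\lambda$ and $\kappa$ from (\ref{volt}), and put
\[
\beta=\frac\pi2-\lambda\e,\qquad A=\sup_{|k|\le K}e^{\beta|k|}\br k^{-\gamma}|\hat v(k)| .
\]
The number $A$ is finite. It is comparable with $\|v\|_\gamma$, because $e^{\lambda\e|k|}\le e^{\lambda\pi}$. For $1\le k\le K$ we split $e^{\beta k}\int|\hat B(l)|\,|\hat v(k-l)|\,dl$ into three parts. For $l<0$ the integrand contains the factor $e^{-2\beta|l|}$, and this part is at most $CAk^\gamma$. For $l>k$ it contains $e^{-2\beta(l-k)}$, and this part is at most $CAk$. For $0\le l\le k$ we use $\br{k-l}^\gamma\le(k-l)^\gamma+Ck^{\gamma-1}$ and (\ref{volt}), and this part is at most
\[
A\int_0^k6l\,e^{(c-\lambda)\e l}(k-l)^\gamma dl+CAk^{\gamma+1}
\le\kappa A\,\e^{-2}\omega(\e k)\,k^\gamma+CAk^{\gamma+1}.
\]
Since $\e^{-2}\omega(\e k)\ge4k^2/\pi^2$, inequality (\ref{point}) gives
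\[
e^{\beta k}\br k^{-\gamma}|\hat v(k)|\le(\kappa+C/k)A+C .
\]
Fix $k_0$ with $\kappa+C/k_0<1$, and use $|\hat v|\le C$ for $|k|\le k_0$. It follows that $A\le C$, which is (\ref{linest}).

The function $Z+v$ solves the problem for $Q$ if $v$ solves (\ref{lin}) with $\ell=-\ell_t(Z)$ and $f=\cN(v)-r$, where
\[
\cN(v)=\Pi\{\nabla U(Z+v)-\nabla U(Z)-U''(Z)v\}.
\]
In a ball $\|v\|_\gamma\le C_1\e^2$ of $\cH$ we have $\|v\|_0=O(\e^{2-\gamma})=O(\e^\nu)$. Every monomial of $\cN$ has at least two factors $v$. Those of degree 4 or 5 carry a factor $\e^2$, and $\e^2\br k^2\le C$ for $|k|\le K$. So (\ref{alg}) gives
\[
\|\cN(v)-\cN(v')\|_{\gamma+2}\le C\e^\nu\|v-v'\|_\gamma
\]
in the ball. By (\ref{res}) and (\ref{linest}) we have a contraction if $C_1$ is large and $\e$ is small. Its fixed point is $O(\e^2)$ in $H^2$, so $Z+v=Q$ by uniqueness in the outer problem. We have proved that
\begin{equation}\label{match}
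\hat Q(k)=\hat s(k)\bigl\{X(\e|k|;\tau\,{\rm sgn}\,k)+O(\e^\nu)\bigr\},\qquad|k|\le K,\quad|\im t|\le\e .
\end{equation}

\bigskip

It remains to put the aliasing back. We write
\[
W-W_0=\{\cA(Q)-\cA_0(Q)\}+\{\cA(q)-\cA(Q)\}.
\]
The function $U(Q)$ is integrable and has spectrum in $[-6K,6K]$. By Poisson's formula the first difference equals $-2\pi\sum_{m\ne0}\widehat{U(Q)}(2mK)$. We evaluate the terms $m=\pm1$ by (\ref{prod}) and (\ref{match}). The quartic part of $U$ and $\e^2J_6$ both contribute at the order $\e^{-3}e^{-\pi K}$. The errors in (\ref{prod}) and the rest of $J$ contribute $O(\e^{-2}e^{-\pi K})$. Since $\pi K=\pi^2/\e$,
\begin{equation}\label{first}
\widehat{U(Q)}(\pm2K)=\e^{-3}e^{-\pi^2/\e}\{\Theta(\pm\tau)+O(\e^\nu)\}.
\end{equation}
By (\ref{alg}) the terms with $|m|\ge2$ are $O(\e^{-3}e^{-2\pi^2/\e})$.

The second difference is smaller by a factor $\e$. The function $Q$ solves the problem for $q$ up to the error $\rho=(\cS-\Pi)\nabla U(Q)$. By (\ref{alg}), the transform of $\nabla U(Q)$ is bounded by $C\e^{-2}e^{-\pi|k|/2}$ on its support $|k|\le5K$. Then (\ref{sample}) shows that $\rho$ is concentrated at the edges of the band:
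\[
|\hat\rho(k)|\le C\e^{-2}e^{-\pi K/2}e^{-\pi(K-|k|)/2},\qquad|k|\le K .
\]
Hence $\|\rho\|_{L^2}\le C\e^{-2}e^{-\pi K/2}$ and $\|\rho\|_{H^{-2}}\le Ce^{-\pi K/2}$. By stability, $v=q-Q$ satisfies $\|v\|_{H^2}\le C\|\rho\|_{L^2}$. Since $\ell_t(v)=0$, the derivative of $\cA$ in the direction $v$ is zero at $q$ and equals $-\br{\rho,v}$ at $Q$. The trapezoidal rule on the segment from $Q$ to $q$ gives
\begin{equation}\label{second}
\cA(q)-\cA(Q)=-\tfrac12\br{\rho,v}+O(\|v\|_{H^2}^3)=O(\e^{-2}e^{-\pi^2/\e}).
\end{equation}

The estimates (\ref{first}) and (\ref{second}) are uniform for $|\im t|\le\e$, where all the terms are holomorphic. With (\ref{cov}) and Cauchy's estimates we arrive at the main result.

\begin{theorem}
Let $N\ge1$, let $J$ be as in (\ref{map}), and let $0<\nu<1$. For small $\e$ and all $t\in\R^N$,
\begin{equation}\label{main}
W(t)=W_0(t)-\frac{4\pi}{\e^3}\,e^{-\pi^2/\e}\,\bigl\{\re\Theta(t/\e)+\mathcal R(t)\bigr\}.
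\end{equation}
The function $W_0$ is constant in the direction $\one$ and satisfies (\ref{W0}), and $\Theta$ is given by (\ref{Theta}). For each $n\ge0$ the derivatives of $\mathcal R$ of order $n$ are $O(\e^{\nu-n})$, uniformly on $\R^N$. The critical points of $W$ modulo $\e\one$ correspond one-to-one to the primary homoclinic orbits, and for $|t|<R$ the manifolds satisfy (\ref{gap}).
\end{theorem}

The oscillation depends on the phase differences through $(t_j-t_k)/\e$. An expansion to first order in them, as in Ref.~\cite{HNK}, therefore describes only the layer $|t_j-t_k|\ll\e$. Formula (\ref{main}) covers this layer, the crossover region, and the region of separated phases, where (\ref{cluster}) applies.

\bigskip

We now deduce the splitting angles. Let $t^0\perp\one$ be a critical point of $M$ at which the Hessian $M''$ has rank $N-1$, the largest possible. Constants may now depend on $t^0$. Group the indices into classes $I$ on which $t_j^0$ has a common value $t^0_I$, and put
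\begin{equation}\label{Te}
\Theta_\e=\sum_I\Theta_I\,e^{2\pi it_I^0/\e}.
\end{equation}
Write $t=\sigma\one+u$ with $u\perp\one$. By (\ref{W0}) and (\ref{main}), $\e^{-2}\nabla_uW=-\nabla_uM+O(\e^2)$ in the $C^1$ norm. In a fixed neighborhood of $t^0$ the equation $\nabla_uW=0$ thus has a unique solution $u(\sigma)=t^0+O(\e^2)$, which has period $\e$. By (\ref{cluster}), $\Theta(u(\sigma)/\e)=\Theta_\e+O(\e^\nu)$.

Put $w(\sigma)=W(\sigma\one+u(\sigma))$. Then $w'=W_\sigma$ and $w''=W_{\sigma\sigma}-W_{\sigma u}W_{uu}^{-1}W_{u\sigma}$. Since $W_0$ does not depend on $\sigma$, the last term is $O(\e^{-12}e^{-2\pi^2/\e})$. From (\ref{cov}) and (\ref{main}) we get
\begin{equation}\label{w}
\begin{aligned}
w'(\sigma)&=8\pi^2\e^{-4}e^{-\pi^2/\e}\bigl\{\im(\Theta_\e e^{2\pi i\sigma/\e})+O(\e^\nu)\bigr\},\\
w''(\sigma)&=16\pi^3\e^{-5}e^{-\pi^2/\e}\bigl\{\re(\Theta_\e e^{2\pi i\sigma/\e})+O(\e^\nu)\bigr\}.
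\end{aligned}
\end{equation}
On the curve $u=u(\sigma)$ we have $\nabla W=w'(\sigma)\one/N$, and this can be inserted in (\ref{gap}). Suppose that $|\Theta_\e|\ge C_0\e^\nu$ with $C_0$ large. Then $w'$ can vanish only near the two zeros per period of $\im(\Theta_\e e^{2\pi i\sigma/\e})$. Near each of them it changes sign and is strictly monotone. So $w$ has exactly two critical points per period. At both, the second braces in (\ref{w}) have modulus $|\Theta_\e|+O(\e^\nu)$.

Consider any critical point $t$ of $W$ with $|t|<R$. Let $\theta_1\le\cdots\le\theta_N$ be the Euclidean principal angles between the two tangent spaces at $\Gamma^+(t)=\Gamma^-(t)$. Their sines are the singular values of the orthogonal projection of the unstable tangent space onto the normal space of the stable one. Put
\[
d_j=\{\dot s(t_j)^2+\ddot s(t_j)^2\}^{1/2},\qquad D={\rm diag}(d_j).
\]
For $v\in\R^N$, the tangent vector $(\partial_t\Gamma^-)v$ has length $|Dv|\{1+O(\e)\}$. Since $\nabla W(t)=0$, difference quotients in (\ref{gap}) give
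\[
(\partial_t\Gamma_j^--\partial_t\Gamma_j^+)v=(g(t_j),\dot g(t_j))\,(W''v)_j+O(\e|W''v|).
\]
By the Wronskian relation, the component of $(g,\dot g)$ normal to $(\dot s,\ddot s)$ has length $1/d_j$. So the distance from $(\partial_t\Gamma^-)v$ to the stable tangent space is $|D^{-1}W''v|\{1+O(\e)\}$. By the min-max principle, the $\sin\theta_i$ equal the ordered moduli of the eigenvalues of $D^{-1}W''D^{-1}$, up to factors $1+O(\e)$.

On our curve, the symmetric matrix $D^{-1}W_0''D^{-1}$ has the exact null vector $D\one$, and its other eigenvalues are of exact order $\e^2$. The perturbation $D^{-1}(W-W_0)''D^{-1}$ is $O(\e^{-5}e^{-\pi^2/\e})$. The eigenvalue of smallest modulus is therefore $W_{\sigma\sigma}/|D\one|^2+O(\e^{-12}e^{-2\pi^2/\e})$, and the others are given by (\ref{W0}). This proves the following.

\begin{theorem}
Let $t^0\perp\one$ be a critical point of $M$ with ${\rm rank}\,M''(t^0)=N-1$, and let $\e$ be small. Along the curve $t=\sigma\one+u(\sigma)$, $|t|<R$,
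\begin{equation}\label{osc}
\Gamma_j^--\Gamma_j^+=\frac{8\pi^2}{N\e^4}\,e^{-\pi^2/\e}
\Bigl\{\bigl(g(t_j),\dot g(t_j)\bigr)\im\bigl(\Theta_\e e^{2\pi i\sigma/\e}\bigr)+O(\e^\nu)\Bigr\}.
\end{equation}
If $|\Theta_\e|\ge C_0\e^\nu$, exactly two primary homoclinic orbits have their phases in a fixed tube around $t^0+\R\one$, and both are transversal. At their points with $|t|<R$,
\begin{equation}\label{angles}
\theta_1=\frac{16\pi^3}{\sum_jd_j^2}\,\frac{e^{-\pi^2/\e}}{\e^5}\bigl\{|\Theta_\e|+O(\e^\nu)\bigr\},\qquad
\theta_i=|\lambda_i|\,\e^2\{1+O(\e)\}\quad(2\le i\le N),
\end{equation}
where $\lambda_2,\dots,\lambda_N$ are the nonzero eigenvalues of $D^{-1}M''(t^0)D^{-1}$, ordered by modulus.
\end{theorem}

The curves in (\ref{osc}) take the place of the sub-manifolds $q_1=q_2$ when there is no invariant plane. Since $M$ is even, $t^0=0$ is always a critical point, and there $\Theta_\e=\Theta(0)$. The matrix $M''(0)$ has zero row sums and off-diagonal entries $\int\partial_j\partial_kJ(s\one)\,\dot s^2dx$.

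Suppose that $J$ has nonnegative coefficients, and that the graph which joins $j$ and $k$ whenever a monomial contains both $q_j$ and $q_k$ is connected. Then $-M''(0)$ is a weighted Laplacian of this graph and has rank $N-1$. Moreover $\Theta(0)\ge N\pi^3/3$ by (\ref{pos}). For all such couplings, transversality and (\ref{angles}) hold at $t^0=0$ for every small $\e$, with no further hypothesis. By analyticity in the coefficients, the same is true for every $J$ outside a proper analytic subset of the coefficient space.

\bigskip

Finally we return to the model (\ref{model}), for which all critical points of $M$ can be found. Put $h=\cosh(t_1-t_2)$ and $m_n(h)=\int(\cosh2x+h)^{-n}dx$. The identity $s(x+t_1)s(x+t_2)=2/\{\cosh(2x+t_1+t_2)+h\}$ gives
\[
M=2am_2+\frac83bm_3,\qquad\frac{dM}{dh}=-4m_3\,(a+2b\varrho),\qquad\varrho=\frac{m_4}{m_3}.
\]
The Cauchy--Schwarz inequality shows that $\varrho'=(3m_4^2-4m_3m_5)/m_3^2<0$. Also $m_3(1)=2/15$, $\varrho(1)=3/7$, and $\varrho\le1/(1+h)\to0$ as $h\to\infty$.

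Assume $7a+6b\ne0$. Then $M''(0)$ has the nonzero eigenvalue $-\frac{16}{105}(7a+6b)$, in agreement with the coefficient $(56a+48b)/105$ in the outer solution of Ref.~\cite{HNK}. Other critical points exist precisely when $a(7a+6b)<0$. They are $t^0=\pm(-t_*,t_*)$, where $t_*>0$ is the unique root of $a+2b\varrho(\cosh2t_*)=0$. Since $\varrho'\ne0$, the Hessian has rank one there.

In this model $J_6$ and its gradient vanish on the coordinate axes. Hence $\Theta_{\{1\}}=\Theta_{\{2\}}=\Theta_*$, where $\Theta_*\ge\pi^3/3$ is the constant for $N=1$, $J=0$. At the new critical points, therefore,
\[
\Theta_\e=2\Theta_*\cos(2\pi t_*/\e).
\]
By uniqueness in (\ref{outer}), $W$ is invariant under $t\to-t$ and under the exchange of $t_1$ and $t_2$. So $w$ is even, and $\sigma=0$ gives a homoclinic orbit for every small $\e$. Read on the lattice, the problem for $q(\cdot;t)$ is an equation in $\ell^2(\Z)^N\times\R^N$ which is smooth in $(t,\e)$ and has an invertible linearization. Thus $w''(0)$ is continuous in $\e$. By (\ref{w}) it changes sign near each zero of the cosine. Where it vanishes, $W''$ is singular and $\theta_1=0$. We collect these facts.

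\begin{theorem}
Consider the model (\ref{model}) with $7a+6b\ne0$ and small $\e$.

{\rm(i)} The constant $\Theta(0)$ is an entire function of $b$ and does not depend on $a$. For $b\ge0$ it is at least $\frac23\pi^3+\frac{13}{180}\pi^5b$, so its real zeros, if any, are isolated and negative. If $\Theta(0)\ne0$, exactly two primary orbits have phases near the line $t_1=t_2$. At their points with $t=O(\e)$,
\[
\theta_1=8\pi^3|\Theta(0)|\,\e^{-5}e^{-\pi^2/\e}\{1+O(\e^\nu)\},\qquad
\theta_2=\tfrac{16}{105}|7a+6b|\,\e^2\{1+O(\e)\}.
\]

{\rm(ii)} If $a(7a+6b)<0$, there are also primary orbits with $t_2-t_1=\pm2t_*+O(\e^2)$. Theorem 2 applies to them with $\Theta_\e=2\Theta_*\cos(2\pi t_*/\e)$. For every large integer $n$ there is an $\e_n$ with
\[
2t_*/\e_n=n+\tfrac12+O(n^{-\nu})
\]
at which the stable and unstable manifolds have a common tangent direction along such an orbit.
\end{theorem}

The factor $\cos(2\pi t_*/\e)$ comes from interference between the poles of the two components. Oscillating prefactors due to several singularities have been found numerically for planar maps \cite{GSi}. Here they imply that, when $a(7a+6b)<0$, there is no interval $0<\e<\e_0$ on which all the primary orbits are transversal. We have not determined whether $\Theta(0)$ vanishes for some negative $b$. Couplings of degree higher than six are also left open, since they dominate near the poles and require a different inner equation.

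\end{document}
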